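\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\al{\alpha}\def\be{\beta}\def\de{\delta}\def\ep{\varepsilon}
\def\ka{\kappa}\def\la{\lambda}\def\La{\Lambda}\def\Om{\Omega}
\def\De{\Delta}\def\Ga{\Gamma}\def\io{\iota}\def\ot{\otimes}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cS{\mathcal S}
\def\Uk{U_q(\mathfrak k)}\def\Un{U_q(\mathfrak{su}(n,1))}
\def\Ugl{U_q(\mathfrak{gl}_{n+1})}
\def\Id{\mathrm{Id}}\def\Tr{\mathrm{Tr}}\def\hgt{\mathrm{ht}}

\begin{document}
\title[Quantum group analogues of $SU(n,1)$]
{A no-go theorem for quantum group analogues of $SU(n,1)$ and its finite extensions}
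\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum $SU(1,1)$ does not exist on the operator algebra level, but an extension
of order two does. We show that this remedy is not available for $SU(n,1)$ with
$n\geq 2$. For $0<q<1$ there is no locally compact quantum group whose dual
integrates $\Un$ in such a way that the Casimir operators are locally bounded over
the centre of the von Neumann algebra. The number of additional generators and the
multiplicities are unrestricted. The obstruction already occurs in a single tensor
product. If the tensor product of two unitary modules has a well-behaved extension,
then the Casimir operator of the non-compact simple root has a symmetric spectrum
at infinity. For $n=1$ this symmetry is realized by the quantum normalizer of
$SU(1,1)$ in $SL(2,\C)$. For $n\geq 2$ we prove that the spectrum is bounded above
and unbounded below.
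\end{abstract}

\maketitle
\tableofcontents

\section*{Preamble}

Definitions and results are collected in Sections \ref{sec:setting} and
\ref{sec:results}, which can be read on their own. The proofs follow in a second
part. The facts about $R$-matrices that are needed are stated in the appendix.

\section{Introduction}

The axioms of Kustermans and Vaes \cite{KV1}, \cite{KV2} say what a locally
compact quantum group is, and the Drinfeld--Jimbo deformation attaches a Hopf
$\ast$-algebra to every real semisimple Lie algebra. For compact real forms the
two theories fit together. For a non-compact real form the generators act by
unbounded operators. The formulas for the comultiplication then define operators
on a dense subspace only, and one has to find closed extensions for which the
relations survive.

For $SU(1,1)$ and real $q$ the outcome is well known. Woronowicz \cite{Wor} proved
that the required extensions do not exist for the quantized function algebra.
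Korogodsky \cite{Kor} saw that the obstruction disappears if $SU(1,1)$ is replaced
by its normalizer in $SL(2,\C)$, and Koelink and Kustermans \cite{KK} constructed
the corresponding locally compact quantum group. Its dual was determined by
Groenevelt, Koelink and Kustermans \cite{GKK}. It is generated by
$U_q(\mathfrak{su}(1,1))$ and by two further operators, which anticommute with the
Casimir operator.

In the introduction of \cite{GKK} the hope is expressed that this example leads to
quantum group analogues of $SU(n,1)$. De Commer \cite{DC1} obtained the quantum
normalizer from $SU_q(2)$ by a method that is meant to generalize, and he left open
whether the example is an isolated one. The quantized function theory on the
complex ball is well developed \cite{Vak}. There are also operator algebraic
quantizations of real groups of higher rank, by means of coideals \cite{DC2}, or
for totally positive split groups with $|q|=1$, see \cite{DJM} and the references
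given there. None of these is a locally compact quantum group integrating $\Un$
for real $q$ and $n\geq2$.

We prove that no such quantum group exists, even if one allows a finite extension,
as one must for $n=1$. This is Theorem \ref{thm:nogo}. What it means to integrate
$\Un$ is modelled on the properties established in \cite{GKK}. Finiteness of the
extension is expressed by the condition that the Casimir operators are bounded on
central summands which exhaust the dual von Neumann algebra.

The argument has two halves. In a tensor product the non-compact generator is a
$q$-derivative on a half-line, so that a boundary condition is needed at the
endpoint. We show that any boundary condition compatible with the commutation
relations changes the sign of the Casimir operator $\Om$ of the non-compact simple
root. On the other hand, if this root has a compact neighbour, then $\Om$ is
bounded above and unbounded below on every relevant module. The main difficulty is
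that the boundary condition is not assumed to be local in any sense. It may mix all
the infinitely many $\mathfrak{su}(1,1)$-constituents of the two factors, whose
Casimir values are unbounded. We control it by means of the compact subalgebra.

The idea that a second copy of a tensor product supplies the missing boundary
condition is due to Korogodsky \cite{Kor}. For $U_q(\mathfrak{su}(1,1))$ such
doubled tensor products were decomposed by Groenevelt \cite{Gro}, and our
Theorem \ref{thm:symmetry} is a converse to these constructions. Our bounds for
$\Om$ use the quantum Cayley--Hamilton identity \cite{GZB}, \cite{PS} in a
signature argument. Signatures of reflection equation matrices were studied before
by De Commer and Moore \cite{DM}.

The paper is arranged as follows. Section \ref{sec:setting} fixes the setting and
Section \ref{sec:results} states the results. In Section \ref{sec:Casimir} we
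estimate $\Om$ on a single module. In Section \ref{sec:boundary} we analyze
boundary values in a tensor product, and in Section \ref{sec:final} we pass from
modules to quantum groups.

\section{Von Neumann algebraic quantum groups integrating $\Un$}\label{sec:setting}

We fix $0<q<1$ and $n\geq1$, and we write
\[
c=q^{-1}-q,\qquad [l]=\frac{q^l-q^{-l}}{q-q^{-1}},\qquad \mu(x)=\tfrac12(x+x^{-1}).
\]
The symbol $\odot$ denotes the algebraic tensor product.

\subsection{The Hopf $\ast$-algebra}
The algebra $\Ugl$ is generated by commuting invertible elements $t_a^{1/2}$,
$1\leq a\leq n+1$, and by $E_i,F_i$, $1\leq i\leq n$. Put
$K_i=t_i^{1/2}t_{i+1}^{-1/2}$. Conjugation by $t_a^{1/2}$ multiplies $E_i$ by
$q^{(\de_{a,i}-\de_{a,i+1})/2}$ and $F_i$ by the inverse of this number. The
remaining relations are
\begin{gather*}
E_iF_j-F_jE_i=\de_{ij}\frac{K_i^2-K_i^{-2}}{q-q^{-1}},\qquad
X_iX_j=X_jX_i\quad(|i-j|>1),\\
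X_i^2X_j-[2]X_iX_jX_i+X_jX_i^2=0\quad(|i-j|=1),
\end{gather*}
where the letter $X$ stands for $E$ or for $F$. The comultiplication is
\[
\De(t_a^{1/2})=t_a^{1/2}\ot t_a^{1/2},\qquad \De(X_i)=K_i\ot X_i+X_i\ot K_i^{-1}.
\]
The Hopf $\ast$-algebra $\Un$ is the quotient by $t_1^{1/2}\cdots t_{n+1}^{1/2}=1$,
with self-adjoint $t_a^{1/2}$ and
\[
E_i^\ast=F_i\quad(i<n),\qquad E_n^\ast=-F_n.
\]
The compact subalgebra $\Uk$ is generated by all $t_a^{\pm1/2}$ and by $E_i,F_i$
for $i<n$.

For the non-compact simple root we put
\[
K=K_n,\qquad E=E_n,\qquad F=E_n^\ast=-F_n .
\]
These elements satisfy the relations of $U_q(\mathfrak{su}(1,1))$ in the form used
in \cite{GKK}. Its Casimir element $\Om$ commutes with $E$, $F$ and the $t_a$, and
it is determined by
\begin{equation}\label{eq:Omega}
c^2FE=2\Om+qK^2+q^{-1}K^{-2},\qquad c^2EF=2\Om+q^{-1}K^2+qK^{-2}.
\end{equation}
For $n\geq2$ it is not central in $\Un$.

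\subsection{Unitary modules}
A \emph{unitary module} is an inner product space $\cD$ with a
$\ast$-representation of $\Un$, such that $\cD$ is a sum of finite dimensional
$\Uk$-submodules on which the $t_a^{1/2}$ have positive eigenvalues. Multiplicities
may be infinite. The completion of $\cD$ is denoted by $V$, and that of $\cD'$ by
$V'$.

A vector has weight $w\in\R^{n+1}$ if $t_a$ acts on it by $q^{w_a}$. The closed
weight spaces are denoted by $V_w$, and $\al_i$ is the weight of $E_i$. On a weight
space we identify a Cartan element with its eigenvalue. Let $V_>$ and $V_<$ be the
closed spans of the weight spaces on which $K>1$ and $K<1$, respectively. For a
weight vector $\xi\in\cD$ with $K\xi=k\xi$ we have
\begin{equation}\label{eq:norms}
\|E\xi\|^2-\|F\xi\|^2=h_k\|\xi\|^2,\qquad h_k=\frac{k^2-k^{-2}}{q-q^{-1}}.
\end{equation}
So $F$, which multiplies $k$ by $q^{-1}$, is bounded below on each weight space in
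$V_>$. Likewise $E$ is bounded below on each weight space in $V_<$.

\begin{defn}\label{def:modules}
Let $\cD$ and $\cD'$ be unitary modules.
\begin{enumerate}[(i)]
\item $\cD$ is \emph{well-behaved} if the closure of $F|_\cD$ is the adjoint of
$E|_\cD$.
\item $\cD$ has \emph{bounded infinitesimal character} if each central element of
$\Un$ acts on it as a bounded operator.
\item An \emph{extension} of the tensor product is a unitary module
$\cE\subset V\ot V'$, with the inherited inner product, which contains
$\cD\odot\cD'$ as a submodule.
\end{enumerate}
\end{defn}

Condition (ii) holds for every direct sum of copies of finitely many irreducible
unitary modules. Under this condition $\Om$ is bounded on each weight space, see
Proposition \ref{prop:bounds}, so that it defines a self-adjoint operator in $V$.

\subsection{Integration}
A von Neumann algebraic quantum group is a von Neumann algebra with a normal,
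unital, coassociative comultiplication and with left and right Haar weights
\cite{KV2}. Its dual $(\hat M,\hat\De)$ is again of this kind. We let $\hat M$ act
faithfully and normally on a Hilbert space $\cK$. Recall that a normal
$\ast$-homomorphism can be applied to closed affiliated operators.

\begin{defn}\label{def:integration}
A von Neumann algebraic quantum group \emph{integrates} $\Un$ if there is a
well-behaved unitary module $\cD$, dense in $\cK$, on which $K\neq1$, and such that
for each generator $X=t_a^{\pm1/2},E_i,F_i$
\begin{enumerate}[(i)]
\item the closure $\overline X$ of $X|_\cD$ is affiliated to $\hat M$;
\item $\hat\De(\overline X)$ extends the operator $\De(X)$ on $\cD\odot\cD$.
\end{enumerate}
The integration is of \emph{finite type} if there are central projections
$z_r\uparrow1$ in $\hat M$ such that each module $z_r\cD$ has bounded infinitesimal
character.
\end{defn}

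It is not required that $\Un$ generates $\hat M$. Finite type only says that the
additional operators in $\hat M$ do not connect infinitesimal characters of
unbounded size.

\begin{remark}\label{rmk:GKK}
The quantum normalizer of $SU(1,1)$ integrates $U_q(\mathfrak{su}(1,1))$ by
\cite[Props.~4.2, 4.4, 4.14, 8.4]{GKK}. The integration is of finite type, since
by \cite[Prop.~4.8]{GKK} the spectral projections of $\Om^2$ are central in
$\hat M$.
\end{remark}

\section{Non-existence of tensor products and of quantum groups}\label{sec:results}

The first result holds in every rank.

\begin{thm}\label{thm:symmetry}
Let $n\geq1$. Let $\cD$ and $\cD'$ be unitary modules with bounded infinitesimal
character such that $V_>\neq\{0\}$ and $V'_<\neq\{0\}$. If the tensor product has a
well-behaved extension, then $\Om$ is bounded on $V_>$ and on $V'_<$, and on each
of these spaces its spectrum is symmetric with respect to the origin.
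\end{thm}

For $n=1$ this explains why the discrete series corepresentations in \cite{GKK}
combine discrete series of $U_q(\mathfrak{su}(1,1))$, for which $\Om$ is negative,
with strange series, for which it is positive. For $n\geq2$ the conclusion cannot
hold.

\begin{prop}\label{prop:unbounded}
Let $n\geq2$, and let $\cD$ be a unitary module with bounded infinitesimal
character such that $V_>\neq\{0\}$. Then $\Om$ is bounded above and unbounded below
on $V_>$.
\end{prop}

Combining the two statements gives an analogue of the theorem of Woronowicz
\cite{Wor} for the quantized enveloping algebra.

\begin{thm}\label{thm:tensor}
Let $n\geq2$. Let $\cD$ and $\cD'$ be unitary modules with bounded infinitesimal
character such that $V_>\neq\{0\}$ and $V'_<\neq\{0\}$. Then $\cD\odot\cD'$ has no
well-behaved extension.
\end{thm}

The hypotheses remain true if one adds further modules with bounded infinitesimal
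character to $\cD$ and $\cD'$, with any multiplicities. So the doubling of
\cite{Kor} has no counterpart here. This leads to the main result.

\begin{thm}\label{thm:nogo}
For $n\geq2$ and $0<q<1$ there is no von Neumann algebraic quantum group which
integrates $\Un$ with finite type.
\end{thm}

The quantum group axioms enter the proof only to ensure that $K$ has eigenvalues on
both sides of $1$. Under that assumption the theorem holds for any normal unital
$\ast$-homomorphism $\hat\De\colon\hat M\to\hat M\ot\hat M$.

\begin{remark}
The case $n=2$ restricts other real forms as well. Suppose that a Vogan diagram has
two vertices that are fixed by the diagram involution and joined by a simple edge,
exactly one of them being painted. The corresponding generators form a quantized
enveloping algebra of $\mathfrak{su}(2,1)$. Hence there is no quantum group analogue
of that real form in which this Levi subalgebra is integrated, with finite type, by
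a closed quantum subgroup. For the standard diagrams \cite[Ch.~VI]{Kna} this applies
to all non-compact real forms of simple complex Lie algebras except those isomorphic
to
\[
\mathfrak{sl}(m,\R),\quad\mathfrak{sl}(m,\mathbb H),\quad\mathfrak{so}(m,1),\quad
\mathfrak{sp}(m,\R),\quad\mathfrak e_{6(-26)},\quad\mathfrak g_{2(2)}.
\]
We make no claim about these exceptions. We also do not treat integrations that are
not of finite type, or real structures on $U_q(\mathfrak{sl}_{n+1})$ other than the
standard one of Section \ref{sec:setting}.
\end{remark}

\section*{Proofs}

\section{The Casimir operator of the non-compact root}\label{sec:Casimir}

In this section $\cD$ is a unitary module with bounded infinitesimal character. We
use the Cartan element
\[
\ka=q^{-1}t_nt_{n+1},
\]
which commutes with $E$ and $F$.

\subsection{Bounds from the characteristic identity}

\begin{prop}\label{prop:bounds}
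There is a constant $C$ such that $\Om\leq C$ on every weight space, and
\[
|\Om|\leq C\max(1,\ka^{-1})\quad\text{if }K\geq1,\qquad
|\Om|\leq C\max(1,\ka)\quad\text{if }K\leq1 .
\]
In particular, $E$ and $F$ are bounded on each weight space.
\end{prop}

\begin{proof}
Let $L$ and $\Ga$ be the matrices of Proposition \ref{prop:L}. Decompose $L$
according to $\C^{n+1}=\C^n\oplus\C$. The compact involution agrees with $\ast$ on
the diagonal blocks and differs from it by a sign on the remaining column. Hence
\[
L=\begin{pmatrix}A&B\\0&d\end{pmatrix},\qquad
\Ga=\begin{pmatrix}AA^\ast-BB^\ast&Bd\\-dB^\ast&d^2\end{pmatrix}.
\]
Here $d=t_{n+1}$, and $A$ is upper triangular with entries in $\Uk$.

Let $X$ be an isotypic component of $\C^{n+1}\ot\cD$ for the tensor product action
of the compact subalgebra of $\Ugl$. It splits as $X_+\oplus X_-$ according to
$\C^n\oplus\C$, and it is invariant under $\Ga$. Since $\De(t_{n+1})$ is a scalar on
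$X$, there is $\de>0$ with $d=q\de$ on $X_+$ and $d=\de$ on $X_-$.

Only finitely many $\Uk$-types of $\cD$ contribute to $X$, and elements of $\Uk$ are
bounded on their sum. The central element in Proposition \ref{prop:L}(iii) is an
element of $\Uk$ minus $\sum_{a\leq n}q^{-2a}B_aB_a^\ast$. It follows that
$B^\ast\colon X_+\to X_-$ is bounded, and hence so is its formal adjoint
$B\colon X_-\to X_+$. Thus $\Ga$ is bounded on the closure of $X$.

The polynomial $p$ of Proposition \ref{prop:L}(iv) is monic, its coefficients are
bounded on $\cD$, and its constant term is a non-zero scalar. So there is $R>1$,
independent of $X$, such that $p(\nu)$ is invertible for $|\nu|\geq R$ and for
$|\nu|\leq R^{-1}$. As $p(\nu)=p(\nu)-p(\Ga)$ is divisible by $\nu-\Ga$, the operator
$\Ga-\nu$ is invertible on the closure of $X$ for these $\nu$. If moreover $\nu$ is
real and $\nu\neq\de^2$, then the Schur complement
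\[
S(\nu)=AA^\ast-\nu+\frac{\nu}{\de^2-\nu}BB^\ast
\]
is an invertible self-adjoint operator on the closure of $X_+$.

The operator $S(\nu)$ depends continuously on $\nu$ in norm. It is positive for
$\nu\to-\infty$ and for $\nu=0$, and it is negative for $\nu\to+\infty$. By
continuity and invertibility, $(\de^2-\nu)S(\nu)\geq0$ in each of the cases
\begin{equation}\label{eq:cases}
\nu\leq-R;\qquad |\nu|\leq R^{-1},\ \nu<\de^2;\qquad \nu\geq R,\ \nu>\de^2 .
\end{equation}

Now let $\xi\in\cD$ be a unit weight vector. Put
$\omega=\langle\Om\xi,\xi\rangle$ and $\de=q^{-1}t_{n+1}$, so that
\[
\ka=t_n\de,\qquad K^2=\ka/(q\de^2).
\]
The vector $e_n\ot\xi$ is a finite orthogonal sum of vectors from spaces $X_+$ with
this value of $\de$. We have $A^\ast(e_n\ot\xi)=t_n\,e_n\ot\xi$. By
Proposition \ref{prop:L}(i) and \eqref{eq:Omega},
\[
\|B^\ast(e_n\ot\xi)\|^2=\ka c^2\|E\xi\|^2=2\ka\omega+t_n^2+\de^2 .
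\]
Therefore, in the cases \eqref{eq:cases},
\[
0\leq(\de^2-\nu)(t_n^2-\nu)+\nu(2\ka\omega+t_n^2+\de^2)=\nu^2+2\ka\nu\omega+\ka^2 .
\]

Taking $\nu=-s$ gives $\omega\leq\mu(s/\ka)$ for all $s\geq R$ and all
$0<s\leq R^{-1}$. We can choose such an $s$ with $R^{-1}\leq s/\ka\leq R$, so
$\omega\leq\mu(R)$.

A positive $\nu$ satisfying \eqref{eq:cases} gives $\omega\geq-\mu(\nu/\ka)$. If
$K\geq1$, then $\de^2\leq\ka/q$ and we take $\nu=\max(R,q^{-2}\ka)$. If $K\leq1$,
then $\de^2>\ka$ and we take $\nu=\min(R^{-1},\ka)$. This gives the lower bounds.
The last statement follows from \eqref{eq:Omega}.
\end{proof}

\subsection{The adjacent compact root}
Let $n\geq2$ and write $e=E_{n-1}$, $f=F_{n-1}=e^\ast$. Then $e$ commutes with $F$,
and $f$ commutes with $E$. The operator $e$ multiplies the eigenvalue of $K$ by
$q^{-1/2}$, and $ef-fe=[w_{n-1}-w_n]$ on vectors of weight $w$.

\begin{lemma}\label{lem:lowest}
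There is $\ep\in(0,1)$, depending only on $q$, with the following property. Let
$\eta\in\cD$ be a non-zero vector of weight $w$ with $f\eta=0$ and $K\eta=k\eta$,
where $k\geq\ep^{-1}$. Then the norm of $\Om$ exceeds $\ep k^2$ on at least one of
$V_w$, $V_{w+\al_{n-1}}$, $V_{w-\al_{n-1}-\al_n}$.
\end{lemma}

\begin{proof}
Let $\omega$ be the largest of the three norms, and suppose $\omega\leq\ep k^2$.
Take $\|\eta\|=1$. The number $l=w_n-w_{n-1}$ is a non-negative integer, and
$\|e\eta\|^2=[l]$. We estimate $\zeta=fF\eta$ in two ways.

First,
\[
\|\zeta\|^2=\|eF\eta\|^2+[1-l]\,\|F\eta\|^2=\|Fe\eta\|^2-[l-1]\,\|F\eta\|^2 .
\]
For $l=0$, formula \eqref{eq:Omega} gives $c^2\|\zeta\|^2\geq q^{-1}k^2-2\omega$.
For $l\geq1$ we use $0\leq[l-1]\leq q[l]$ and get
\[
c^2\|\zeta\|^2\geq[l](q^{-2}k^2-2\omega)-q[l](q^{-1}k^2+qk^{-2}+2\omega)
\geq[l]\bigl((q^{-2}-1)k^2-4\omega-1\bigr).
\]
So for small $\ep$ there is $\gamma>0$, depending only on $q$, with
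\begin{equation}\label{eq:lower}
c^2\|\zeta\|^2\geq\gamma\max(1,[l])\,k^2 .
\end{equation}

Second, $c^2E\zeta=c^2fEF\eta=2f\Om\eta$. The Serre relation gives $f^2F\eta=0$, so
$f\Om\eta$ is annihilated by $f$. Hence $\|ef\Om\eta\|^2=[l+2]\|f\Om\eta\|^2$.
Together with $\|f\Om\eta\|^2\leq\|ef\Om\eta\|\,\|\Om\eta\|$ this yields
$\|f\Om\eta\|^2\leq[l+2]\omega^2$. Since $K\zeta=q^{-1/2}k\zeta$, formula
\eqref{eq:Omega} gives
\[
(k^2-2\omega)\,c^2\|\zeta\|^2\leq c^4\|E\zeta\|^2\leq4[l+2]\omega^2 .
\]
We have $[l+2]\leq[3]\max(1,[l])$. So for $\ep\leq\frac14$,
\[
c^2\|\zeta\|^2\leq8\ep^2[3]\max(1,[l])\,k^2 .
\]
This contradicts \eqref{eq:lower} if $\ep$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unbounded}]
The upper bound is part of Proposition \ref{prop:bounds}. Take a non-zero weight
vector $\xi\in\cD\cap V_>$. Applying $e$ as often as possible, we may assume
$e\xi=0$. Let $K\xi=k\xi$, let $w$ be the weight of $\xi$, and put
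$l=w_{n-1}-w_n$.

By \eqref{eq:norms} the vectors $F^r\xi$ are non-zero. They are annihilated by $e$,
and $F^r\xi$ generates a module of dimension $l+r+1$ for $e$ and $f$. Hence
$\eta_r=f^{l+r}F^r\xi$ is non-zero and $f\eta_r=0$. The eigenvalue of $K$ on $\eta_r$
is $kq^{(l-r)/2}$, which tends to infinity. By Lemma \ref{lem:lowest}, $\Om$ is
unbounded on $V_>$.
\end{proof}

The same lemma restricts the $\Uk$-types that can occur. From now on $n\geq1$ again.

\begin{cor}\label{cor:highest}
There is $\ka_1>0$ such that $\ka\geq\ka_1$ on the highest weight vector of each
irreducible $\Uk$-submodule of $\cD$ on which $t_{n+1}\leq1$.
\end{cor}

\begin{proof}
For $n=1$ we have $\ka=q^{-1}$, so let $n\geq2$. Consider a non-zero weight vector
$\eta$ with $f\eta=0$ and $t_{n+1}\leq1$. Then $k^2=t_n/t_{n+1}\geq t_n$ and
$k^2\ka=q^{-1}t_n^2$. By Lemma \ref{lem:lowest} and Proposition \ref{prop:bounds},
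either $k<\ep^{-1}$ or $\ep k^2\leq q^{-1}C\max(1,\ka^{-1})$. In each case
$t_n\leq C_1$ on $\eta$, for a constant $C_1$ independent of $\eta$.

Let $\xi$ be a highest weight vector as in the statement, so that
$t_1\leq\dots\leq t_n$ on $\xi$. The last non-zero vector $\eta=f^l\xi$ has the
weight of $\xi$ with $w_{n-1}$ and $w_n$ interchanged. So $t_{n-1}\leq C_1$ on $\xi$,
and there $\ka=q^{-1}(t_1\cdots t_{n-1})^{-1}\geq C_1^{1-n}$.
\end{proof}

\subsection{Vectors of fixed compact type in a tensor product}
The next lemma says that such a vector cannot be concentrated where $\Om$ is large.

\begin{lemma}\label{lem:concentration}
Let $\cD'$ be a unitary module, let $\Sigma$ be a finite set of $\Uk$-types, and let
$P$ be the projection of $V\ot V'$ onto the sum of the corresponding isotypic
components. There is $\ka_0\in(0,1)$ such that $\|(\chi\ot1)P\|^2\leq\frac12$, where
$\chi$ is the projection of $V$ onto the weight spaces with $t_{n+1}\leq1$ and
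$\ka<\ka_0$.
\end{lemma}

\begin{proof}
The Hilbert spaces $V$ and $V'$ are orthogonal sums of irreducible finite
dimensional $\Uk$-modules. It suffices to estimate the norm on $W\ot W'$ for two
such summands, with $t_{n+1}\leq1$ on $W$.

A type $\sigma$ occurs in $W\ot W'$ at most $\dim\sigma$ times. So the rank of $P$ on
$W\ot W'$ is bounded in terms of $\Sigma$. Let $\varrho=\prod_{a\leq n}t_a^{2a-n-1}$.
The operator $\varrho\ot\varrho=\De(\varrho)$ commutes with $P$, and on the range of
$P$ it is bounded above and below by positive constants depending only on $\Sigma$.
By Lemma \ref{lem:trace}, $(\Id\ot\Tr)((1\ot\varrho)P)$ is a scalar $T$ on $W$. Thus
\[
T\,\Tr_W(\varrho)=\Tr\bigl((\varrho\ot\varrho)P\bigr)\leq C_\Sigma,
\]
and
\[
\|(\chi\ot1)P\|^2\leq\Tr\bigl((\chi\ot1)P\bigr)
\leq C_\Sigma\Tr\bigl((\chi\varrho\ot\varrho)P\bigr)
=C_\Sigma T\,\Tr_W(\chi\varrho)
\leq C_\Sigma^2\,\frac{\Tr_W(\chi\varrho)}{\Tr_W(\varrho)} .
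\]

Let $w$ be the highest weight of $W$. The other weights are $w-\be$, where $\be$ is a
sum of compact simple roots, and the multiplicity is at most the value $N(\be)$ of
Kostant's partition function. On $W_{w-\be}$ the operator $\varrho$ is
$q^{2\hgt\be}$ times its value on $W_w$. By Corollary \ref{cor:highest} we have
$\ka\geq q^{\hgt\be}\ka_1$ there. So the last quotient is at most
\[
\sum_{\be\,:\,q^{\hgt\be}<\ka_0/\ka_1}N(\be)\,q^{2\hgt\be}.
\]
This is a tail of a convergent series which does not depend on $W$. It tends to zero
as $\ka_0\to0$.
\end{proof}

\section{Boundary values in a tensor product}\label{sec:boundary}

Let $\cD$ and $\cD'$ be unitary modules with bounded infinitesimal character. By
Proposition \ref{prop:bounds}, $E$, $F$ and $\Om$ extend to the closed weight spaces.

\subsection{Blocks}
Fix a class of weights modulo $\Z\al_n$ and an integer $i\geq0$. In the sum of the
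weight spaces of that class take the spectral subspace
$2^i\leq1+|\Om|<2^{i+1}$. We call it a \emph{block} of \emph{size} $2^{i+1}$. The
space $V$ is the orthogonal sum of its blocks, and so is $V'$. On a block $Y$ the
element $\ka$ is a scalar. The eigenspaces $Y_k$ of $K$ are indexed by a progression
$k\in k_0q^\Z$, and $EY_k\subset Y_{qk}$, $FY_{qk}\subset Y_k$.

By \eqref{eq:Omega}, $c^2FE$ on $Y_k$ and $c^2EF$ on $Y_{qk}$ both equal
$2\Om+qk^2+q^{-1}k^{-2}$. Suppose that $qk^2$ or $q^{-1}k^{-2}$ is at least four
times the size. Then $E\colon Y_k\to Y_{qk}$ is invertible, and its phase is a
unitary operator intertwining $\Om$. By means of these phases we identify all $Y_k$
for large $k$ with one Hilbert space $\partial_\infty Y$, and all $Y_k$ for small $k$
with one Hilbert space $\partial_0Y$.

Let $\io=(Y,Y')$ be a pair consisting of a block of $V$ and a block of $V'$. Let
$\La=\La_\io$ be the larger of the two sizes. For $\la>0$ put
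\[
H_{\io,\la}=\bigoplus_kY_k\ot Y'_{\la/k},\qquad
\partial_\io=\partial_\infty Y\ot\partial_0Y' .
\]
From here on $\Om$ and $\Om'$ denote $\Om\ot1$ and $1\ot\Om$. For
$v=(v_k)\in H_{\io,\la}$ we define $Ev$ and $Fv$ componentwise by the
comultiplication:
\begin{equation}\label{eq:formal}
\begin{split}
(Ev)_k&=(K\ot E)v_k+(E\ot K^{-1})v_{k/q},\\
(Fv)_k&=(K\ot F)v_k+(F\ot K^{-1})v_{qk}.
\end{split}
\end{equation}
These sequences need not be square summable. For any $k_\ast$, all four terms are
bounded uniformly in $k\leq k_\ast$ by \eqref{eq:Omega}. So only $k\to\infty$ needs
attention.

In this subsection $C$ denotes constants depending only on $q$ and $\la$. Put
$x=k^{-2}$ and $x_0=\ep_\la/\La$, where $\ep_\la>0$ is small and depends only on $q$
and $\la$. For $k=k_0q^{-r}$ with $x\leq q^{-2}x_0$ we set
\[
v(x)=(-1)^rk\,v_k\in\partial_\io,\qquad\text{so that}\qquad\|v_k\|^2=x\|v(x)\|^2 .
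\]
Let $a(x)=(1+2qx\Om+q^2x^2)^{1/2}$ and $a'(x)=(1+2qx\Om'+q^2x^2)^{1/2}$. Inserting
the polar decompositions of $E$ into \eqref{eq:formal} gives, for $x\leq x_0$,
\begin{equation}\label{eq:qder}
\begin{split}
(Ev)(x)&=\frac{q^{-1/2}}{c\la x}\Bigl(a'(\la^2x)\,v(x)-a(x)\,v(q^2x)\Bigr),\\
(Fv)(x)&=\frac{q^{1/2}}{c\la x}
\Bigl(a'(q^{-2}\la^2x)\,v(x)-a(q^{-2}x)\,v(q^{-2}x)\Bigr).
\end{split}
\end{equation}
Each of the four coefficients $a,a'$ in \eqref{eq:qder} differs from $1$ by at most
$C\La x$ in norm.

\begin{lemma}\label{lem:boundary}
\begin{enumerate}[(i)]
\item If $v\in H_{\io,\la}$ and $Ev$ or $Fv$ is square summable, then
$v(0)=\lim_{x\to0}v(x)$ exists. In the first case
\[
\|v(x)\|^2\leq C\La\bigl(\|v\|^2+\|Ev\|^2\bigr),\qquad x\leq x_0 .
\]
\item If $v\in H_{\io,\la}$, $u\in H_{\io,q\la}$ and $Ev$, $Fu$ are square summable,
then
\[
\langle Ev,u\rangle-\langle v,Fu\rangle
=-\frac{q^{-1/2}}{c\la}\,\langle v(0),u(0)\rangle .
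\]
\item For each $y\in\partial_\io$ there is $v\in H_{\io,\la}$ with $v(0)=y$ such that
\begin{gather*}
\|v\|^2+\|Ev\|^2+\|Fv\|^2\leq C\La\|y\|^2,\\
\|Ev\|^2-\|Fv\|^2-h_\la\|v\|^2
=\frac{2}{c^2\la^2}\,\langle(\Om-\la^2\Om')y,y\rangle .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:qder},
\[
\|v(x)-v(q^2x)\|\leq Cx\bigl(\|(Ev)(x)\|+\La\|v(x)\|+\La\|v(q^2x)\|\bigr).
\]
By the Cauchy--Schwarz inequality, the sum of the right hand side over $x\leq x_0$
is at most $Cx_0^{1/2}(\|Ev\|+\La\|v\|)$. So the limit exists. At the largest lattice
point $x_1\leq x_0$ we have $\|v(x_1)\|\leq x_1^{-1/2}\|v\|$, and the estimate
follows. The argument for $F$ is the same.

(ii) Restrict both inner products to the components with $k\leq k_\ast$, where all
terms of \eqref{eq:formal} are bounded. Everything cancels except
\[
\langle(E\ot K^{-1})v_{k_\ast/q},u_{k_\ast}\rangle
=-\frac{q^{-1/2}}{c\la}\,\langle a(x_\ast)v(q^2x_\ast),u(x_\ast)\rangle,
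\qquad x_\ast=k_\ast^{-2}.
\]
Now let $k_\ast\to\infty$.

(iii) Put $v(x)=y$ for $x\leq q^2x_0$, and let all other components vanish. Then
$Ev$ and $Fv$ are supported in $x\leq x_0$, where their values have norm at most
$C\La\|y\|$. This gives the estimate.

For small $x$, the functions $(Ev)(x)$ and $(Fv)(x)$ are given by convergent power
series in $x$. With $D=\la^2\Om'-\Om$ their values at $0$ are
\[
(Ev)(0)=\frac{q^{1/2}}{c\la}Dy,\qquad(Fv)(0)=\frac{q^{-1/2}}{c\la}Dy .
\]
In particular, $FEv$ and $EFv$ are square summable. Applying (ii) to the pair
$(v,Ev)$, and with $\la/q$ in place of $\la$ to the pair $(Fv,v)$, we find
\[
\|Ev\|^2=\langle v,FEv\rangle-\frac{\langle Dy,y\rangle}{c^2\la^2},\qquad
\|Fv\|^2=\langle EFv,v\rangle+\frac{\langle Dy,y\rangle}{c^2\la^2}.
\]
Finally, $(FE-EF)v=h_\la v$ holds componentwise.
\end{proof}

\subsection{Regularity of boundary values}
Let $\cE$ be an extension of $\cD\odot\cD'$. Pairing with $\cD\odot\cD'$ shows three
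things. Weight vectors of $\cE$ lie in the corresponding weight spaces of $V\ot V'$.
Each vector of $\cE$ lies in a finite sum of $\Uk$-isotypic components of $V\ot V'$.
The operators $E$ and $F$ on $\cE$, and their closures, act by \eqref{eq:formal}.

Fix a weight $w$. For $m\in\Z$ let $H_m$ be the weight space of $V\ot V'$ of weight
$w+m\al_n$, let $\la_m=q^m\la_0$ be the eigenvalue of $K\ot K$ on it, and put
$\cE_m=\cE\cap H_m$. Let $I$ be the set of pairs of blocks whose weights add up to
$w$ modulo $\Z\al_n$. Then $H_m=\bigoplus_{\io\in I}H_{\io,\la_m}$ for every $m$. We
put
\[
\partial=\bigoplus_{\io\in I}\partial_\io,\qquad
\cS=\Bigl\{y\in\partial\ \Big|\ \sum_{\io\in I}\La_\io\|y_\io\|^2<\infty\Bigr\}.
\]
Thus $\cS$ is the form domain of $|\Om|+|\Om'|$ in $\partial$. By
Lemma \ref{lem:boundary}(i) every $v\in\cE_m$ has a family of boundary values
$v(0)=(v_\io(0))_{\io\in I}$.

\begin{prop}\label{prop:regular}
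If $v\in\cE_m$, then $v(0)\in\cS$.
\end{prop}

\begin{proof}
For $\io=(Y,Y')\in I$ let $\ka_\io$ be the value of $\ka$ on $Y$. Its value on $Y'$
is a fixed multiple of $\ka_\io^{-1}$. So Proposition \ref{prop:bounds} gives a
constant $C_2$ such that
\begin{equation}\label{eq:size}
\La_\io\leq C_2\max(1,\ka_\io^{-1})
\end{equation}
whenever $Y_k\ot Y'_{\la_m/k}\neq\{0\}$ for some $k\geq\max(1,\la_m)$. In particular,
\eqref{eq:size} holds if $\partial_\io\neq\{0\}$.

For $r\geq0$ let $v^r$ be the part of $v$ on which
$q^{r+1}<t_{n+1}\ot1\leq q^r$. In each $H_{\io,\la_m}$ it consists of a single
component $v_{\io,r}$. Since $K^{-2}=t_{n+1}^2/(q\ka)$, this component sits at a
point $x_{\io,r}$ with
\begin{equation}\label{eq:xr}
q^{2r+1}\ka_\io^{-1}<x_{\io,r}\leq q^{2r-1}\ka_\io^{-1}.
\end{equation}
Put $N_{\io,r}=\|v_{\io,r}\|^2/x_{\io,r}$. Then $N_{\io,r}\to\|v_\io(0)\|^2$ as
$r\to\infty$.

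The operator $t_{n+1}\ot1$ commutes with $\De(\Uk)$. Hence all $v^r$ lie in one
finite sum of isotypic components. By Lemma \ref{lem:concentration} there is
$\ka_0\in(0,1)$, independent of $r$, with
\[
\sum_{\ka_\io<\ka_0}\|v_{\io,r}\|^2\leq\sum_{\ka_\io\geq\ka_0}\|v_{\io,r}\|^2 .
\]
By \eqref{eq:xr} this gives
\begin{equation}\label{eq:small}
\sum_{\ka_\io<\ka_0}\ka_\io^{-1}N_{\io,r}
\leq q^{-2}\ka_0^{-1}\sum_{\ka_\io\geq\ka_0}N_{\io,r}.
\end{equation}

For the pairs with $\ka_\io\geq\ka_0$, the points $x_{\io,r}$ tend to zero uniformly
as $r\to\infty$. So for all large $r$, every such pair with $v_{\io,r}\neq0$
satisfies $\La_\io\leq C_2\ka_0^{-1}$ by \eqref{eq:size}, and hence also
$x_{\io,r}\leq\ep_{\la_m}/\La_\io$. By Lemma \ref{lem:boundary}(i), the sum on the
right of \eqref{eq:small} is then at most a constant times $\|v\|^2+\|Ev\|^2$.
Therefore $\sum_\io\max(1,\ka_\io^{-1})N_{\io,r}$ stays bounded as $r\to\infty$.
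Fatou's lemma and \eqref{eq:size} complete the proof.
\end{proof}

\subsection{The sign change of the Casimir operator}

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
Let $\cE$ be a well-behaved extension, and fix $w$ as above. Let $\tilde E_m$ and
$\tilde F_m$ be the closures of $E$ and $F$ on $\cE_m$. As $\cE$ is well-behaved and
is the sum of its weight spaces, we have $\tilde E_m^\ast=\tilde F_{m+1}$. By
\eqref{eq:norms} the operators $\tilde E_m$ and $\tilde F_m$ have the same domain,
and on it
\begin{equation}\label{eq:closednorms}
\|\tilde E_mv\|^2-\|\tilde F_mv\|^2=h_{\la_m}\|v\|^2 .
\end{equation}
Using Proposition \ref{prop:regular} we define
\[
\cS_m=\{y\in\cS\mid\langle y,u(0)\rangle=0\text{ for all }u\in\cE_{m+1}\}.
\]
Summing Lemma \ref{lem:boundary}(ii) over $\io$ shows that $u(0)\in\cS_m$ for every
$u\in\cE_m$.

Let $y\in\cS$. Summing Lemma \ref{lem:boundary}(iii) over $\io$, we obtain
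$v\in H_m$ with $v(0)=y$ and with $Ev$, $Fv$ square summable. By
Lemma \ref{lem:boundary}(ii), $v$ is in the domain of
$\tilde E_m=\tilde F_{m+1}^\ast$ if and only if $y\in\cS_m$. In the same way, $v$ is
in the domain of $\tilde F_m=\tilde E_{m-1}^\ast$ if and only if $y\in\cS_{m-2}$. The
two domains are equal, so
\[
\cS_m=\cS_{m-2}\qquad\text{for all }m .
\]
If $y\in\cS_m$, then \eqref{eq:closednorms} and Lemma \ref{lem:boundary}(iii) give
$\langle\Om y,y\rangle=\la_m^2\langle\Om'y,y\rangle$, in the sense of quadratic
forms. The same identity holds with $\la_{m-2}$ in place of $\la_m$. Hence
\begin{equation}\label{eq:isotropic}
\langle\Om y,y\rangle=\langle\Om'y,y\rangle=0,\qquad y\in\cS_0\cup\cS_1 .
\end{equation}

By Proposition \ref{prop:bounds} there is $C>0$ with $\Om,\Om'\leq C$. Then
$|\Om|\leq2C-\Om$, and likewise for $\Om'$. So \eqref{eq:isotropic} implies
\begin{equation}\label{eq:formbound}
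\langle(|\Om|+|\Om'|)y,y\rangle\leq4C\|y\|^2,\qquad y\in\cS_0\cup\cS_1 .
\end{equation}
The form on the left is closed with domain $\cS$. Therefore the closure of $\cS_0$ in
$\partial$ is contained in $\cS$, and it follows that $\cS_0$ is closed.

Let $Q$ be the projection onto $\cS_0$. For $y\in\cS$ the vector $(1-Q)y$ lies in
$\cS$ and is orthogonal to $u(0)$ for all $u\in\cE_0$. So
$(1-Q)y\in\cS_{-1}=\cS_1$. Applying \eqref{eq:formbound} to $Qy$ and to $(1-Q)y$, we
see that the form is bounded on $\cS$. Thus $\Om$ and $\Om'$ are bounded on
$\partial$, and $\cS=\partial$. By \eqref{eq:isotropic} and polarization, both
operators map the range of $Q$ into its orthogonal complement, and conversely. In
other words, the self-adjoint unitary $2Q-1$ anticommutes with $\Om$ and with $\Om'$.

Put $\partial_\infty V=\bigoplus_Y\partial_\infty Y$ and
$\partial_0V'=\bigoplus_{Y'}\partial_0Y'$. Summing over all classes of $w$, we obtain
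a unitary operator on $\partial_\infty V\ot\partial_0V'$ which carries $\Om$ to $-\Om$
and $\Om'$ to $-\Om'$.

It remains to compare with $V_>$ and $V'_<$. By \eqref{eq:norms}, the phases of $F$
embed each $Y_k$ with $k>1$ isometrically into $\partial_\infty Y$, and they
intertwine $\Om$. Conversely, $\partial_\infty Y$ is one of these spaces $Y_k$. So
$\partial_\infty V\neq\{0\}$, and $\Om$ has the same spectrum on $\partial_\infty V$
as on $V_>$. The same holds for $\partial_0V'$ and $V'_<$. Both spectra are therefore
symmetric. They are bounded above, and hence bounded.
\end{proof}

\section{From tensor products to quantum groups}\label{sec:final}

Theorem \ref{thm:tensor} follows at once from Theorem \ref{thm:symmetry} and
Proposition \ref{prop:unbounded}.

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Suppose that $(\hat M,\hat\De)$, $\cD$ and $z_r$ are as in
Definition \ref{def:integration}.

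The operator $K\ot K$ is essentially self-adjoint on $\cD\odot\cD$, so
$\hat\De(\overline K)=\overline K\ot\overline K$. Thus each $\overline K^{\,is}$,
$s\in\R$, is a one-dimensional unitary corepresentation. The antipode maps such an
element to its adjoint. It is therefore fixed by the scaling group, and the unitary
antipode maps it to its adjoint as well \cite{KV1}. So the unitary antipode, which is
a $\ast$-anti-automorphism of $\hat M$, maps $\overline K$ to $\overline K^{\,-1}$.
Since $K\neq1$, it has eigenvalues on both sides of $1$.

Choose $z=z_r$ so large that this is still true on $V=z\cK$. Then $z\cD$ is a unitary
module with bounded infinitesimal character, and $V_>\neq\{0\}\neq V_<$. The
projection $z\ot z$ commutes with $\hat\De(\hat M)$. So $\hat\De$ restricts to a
normal representation $\pi$ of $\hat M$ on $V\ot V$, and for each generator $X$ the
operator $\pi(\overline X)$ extends $\De(X)$ on $z\cD\odot z\cD$.

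As $\pi$ is normal, there are a set $J$ and an isometry
$U\colon V\ot V\to\cK\ot\ell^2(J)$ with $U\pi(b)=(b\ot1)U$ for $b\in\hat M$. Let
$\ell_0(J)$ be the space of finitely supported sequences, and put
\[
\cE'=U^\ast\bigl(\cD\odot\ell_0(J)\bigr).
\]
The operators $\pi(\overline X)$ leave $\cE'$ invariant. They make it into a quotient
of the module $\cD\odot\ell_0(J)$, and hence into a unitary module. Moreover, $\cE'$
is a core for $\pi(\overline E)$ and for $\pi(\overline F)=\pi(\overline E)^\ast$.

The generators act on $\cE'$ and on $z\cD\odot z\cD$ by restrictions of the same
closed operators. Hence $\cE=\cE'+z\cD\odot z\cD$ is a well-behaved extension of
$z\cD\odot z\cD$. This contradicts Theorem \ref{thm:tensor}.
\end{proof}

\appendix
\section{$L$-operators and quantum traces}

Let $\pi_0$ be the representation of $\Ugl$ on $\C^{n+1}$ with
$\pi_0(t_a)=q^{e_{aa}}$, $\pi_0(E_i)=e_{i,i+1}$ and $\pi_0(F_i)=e_{i+1,i}$. Let
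$\star$ be the compact involution, for which the $t_a^{1/2}$ are self-adjoint and
$E_i^\star=F_i$ for all $i$. For a matrix $L$ put $(L^\star)_{ab}=L_{ba}^\star$.

The following facts are standard. For (i)--(iii) see \cite{FRT} and
\cite[Ch.~8]{KS}, and for (iv) see \cite{GZB} and \cite{PS}. The matrix $L$ is
$(\pi_0\ot\Id)(\mathcal R)$, where $\mathcal R$ is the universal $R$-matrix with
$\mathcal R\,\De^{\mathrm{op}}(X)=\De(X)\,\mathcal R$.

\begin{prop}\label{prop:L}
There is an upper triangular matrix $L$ of size $n+1$ with entries in $\Ugl$ such
that the following statements hold for $L$ and $\Ga=LL^\star$.
\begin{enumerate}[(i)]
\item $L_{aa}=t_a$ and $L_{a,a+1}=-q^{-1/2}c\,(t_at_{a+1})^{1/2}F_a$. For $a<b$ the
entry $L_{ab}$ is a Cartan element times a polynomial in $F_a,\dots,F_{b-1}$ which is
homogeneous of degree one in each of them.
\item $\Ga$ commutes with $(\pi_0\ot\Id)\De(X)$ for all $X\in\Ugl$.
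\item $\sum_aq^{-2a}\Ga_{aa}$ is central.
\item $p(\Ga)=0$ for a monic polynomial $p$ of degree $n+1$ with central
coefficients, whose constant term is a non-zero multiple of $(t_1\cdots t_{n+1})^2$.
\end{enumerate}
\end{prop}

We also use the partial quantum trace. Recall that
$\varrho=\prod_{a\leq n}t_a^{2a-n-1}$, so that $\varrho E_i=q^{-2}E_i\varrho$ for
$i<n$. The lemma is well known, and we include the proof to fix the conventions.

\begin{lemma}\label{lem:trace}
Let $W$ and $W'$ be irreducible $\Uk$-submodules of unitary modules, and let $P$ be an
orthogonal projection on $W\ot W'$ commuting with $\De(\Uk)$. Then
$T=(\Id\ot\Tr)((1\ot\varrho)P)$ is a scalar.
\end{lemma}

\begin{proof}
The operator $T$ is self-adjoint and preserves weights. Fix $i<n$. The operator
$Z=(\Id\ot\Tr)((1\ot E_iK_i\varrho)P)$ raises weights by $\al_i$, so
$K_i^2Z=q^2ZK_i^2$. The projection $P$ commutes with
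\[
\De(E_iK_i)=K_i^2\ot E_iK_i+E_iK_i\ot1 .
\]
Multiply this commutation relation on the left by $1\ot\varrho$ and take the partial
trace. This gives
\[
ZK_i^2+TE_iK_i=q^{-2}K_i^2Z+E_iK_iT .
\]
So $T$ commutes with $E_i$, and by self-adjointness with $F_i$. Now apply Schur's
lemma.
\end{proof}

\end{document}
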